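\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Optimal Response Width of Multi-Mode Resonators for Ultralight Dark Matter and High-Frequency Gravitational Waves via Pulsed Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavities and LC circuits search for ultralight dark matter and high-frequency gravitational waves at a rate set by their response width. A chain of $M$ parametrically coupled modes is known to reach a width of order $\Lambda e^{-L/(2M-1)}$, where $\Lambda$ is the coupling rate and $L$ is the logarithm of its ratio to the decoherence rate of the probe. We show that pulsing the couplings gives a width of order $M\Lambda/L$ for $M\lesssim L$, with the same modes, coupling strength, and readout noise. We also prove that no linear network does better. The optimal width is determined up to a universal factor for every mode number, with auxiliary modes either quieter or noisier than the probe, and its coefficient is $\pi/2$ for identical modes with $1\ll M\ll L$. With enough quiet auxiliary modes the width exceeds the coupling rate. The best static network reaches only $\Lambda e^{-L/(2M)}$, so modulation is necessary. For a superconducting cavity with one auxiliary mode, the ideal scan rate grows by a factor of about $100$.
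\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Axion and dark photon dark matter (DM) would drive a microwave cavity or an LC circuit with a weak, nearly monochromatic current~\cite{Sikivie,SST}. High-frequency gravitational waves (HFGWs) can excite the same detectors~\cite{Aggarwal}. In each case the signal frequency is unknown, and the time needed to find it is set by the scan rate.

The signal enters a resonator in the same way as its intrinsic noise. The scan rate is therefore proportional to the response width $\Delta\omega_r$, the band in which that noise dominates the record. For a single mode with damping rate $\gamma$ and noise occupation $n_{\rm occ}$, the optimized width is of order $\gamma n_{\rm occ}$~\cite{Chaudhuri}.

The width can be increased by injecting squeezed vacuum~\cite{Malnou}, or by coupling the probe to auxiliary modes through beam-splitter and parametric interactions~\cite{Li,ChenPT,Wurtz,Jiang}. The second approach is reviewed in Ref.~\cite{Bloch}. Chen, Li, Liu, Shu, Yang, and Zeng~\cite{Chen} applied it to a non-Hermitian chain~\cite{McDonald} with $N$ auxiliary modes and couplings $g$ and $G$, and obtained
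\be
\Delta\omega_r\simeq\left[\gamma n_{\rm occ}\,(|g|+|G|)^{2N}\right]^{1/(2N+1)}.\label{chain}
\ee
This approaches the coupling rate only for long chains; their superconducting radio-frequency (SRF) example uses $N=17$. A separate line of work bounds the sensitivity at fixed probe energy, with either arbitrarily fast control or a prescribed dead time~\cite{ShiZhuang,Shi,Gardner,Bond}. To our knowledge, the best width available from a given number of modes and a given coupling rate has not been determined.

In this paper we determine it for all linear networks, static or modulated. Pulsed couplings raise the exponent $2N/(2N+1)$ in Eq.~(\ref{chain}) to $1$, up to a logarithm, for every $N$, and we derive a matching upper bound. The construction combines known ideas: quantum nondemolition (QND) sampling~\cite{BVT}, squeezing followed by amplification~\cite{Burd,Shi}, the time-domain gain of super-regenerative receivers~\cite{Armstrong}, and interleaved sampling~\cite{Black}. The new results are the width that this combination achieves and the proof that it is optimal.

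Section~\ref{sec:model} defines the networks and states the results. Section~\ref{sec:limit} derives the upper bounds, and Sec.~\ref{sec:pulsed} constructs networks that reach them. Section~\ref{sec:static} solves the static problem. Section~\ref{sec:reach} gives the physics reach and the experimental challenges, and Sec.~\ref{sec:conclusion} concludes.

\section{Linear Resonant Networks}\label{sec:model}

This section extends the input-output description of Ref.~\cite{Chen} to arbitrary time-dependent couplings, and defines a response width that applies to all of them.

\subsection{Input-Output Formalism}

We work in the rotating frame with $\hbar=1$. Mode $0$ is the probe, modes $1,\dots,N$ are auxiliary, and $M=N+1$. The quadratures $\hat x=(X_0,Y_0,\dots,X_N,Y_N)^T$ obey $[\hat x_i,\hat x_j]=\mi J_{ij}$, with $J$ the standard symplectic matrix. A Hamiltonian $\hat x^Th(t)\hat x/2$ gives the drift matrix $A=Jh$, and
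\be
\dot{\hat x}=\left(A-\Gamma-\tfrac12C^TC\right)\hat x+\sqrt{2\Gamma}\,\hat u+C^T\hat u_r+f,\qquad
y=\hat u_r-C\hat x+\hat u_{\rm amp}.\label{eom}
\ee
Here $C(t)$ describes passive couplings to any number of readout lines, so that $CJ=JC$. A line with damping rate $\gamma_r$ has $C=\sqrt{2\gamma_r}$ on its mode. The incoming field $\hat u_r$ and the amplifier noise $\hat u_{\rm amp}$ each have power spectral density (PSD) $1/2$ per quadrature, as in Ref.~\cite{Chen}, and $y$ is the classical record. The signal force $f$ acts only on the probe.

The diagonal matrix $\Gamma$ holds the damping rates, $\gamma_0$ for the probe and $\gamma_1$ for the other modes. The noise $\hat u$ has PSD $n_0$ or $n_1$, both at least $1/2$. The decoherence rates $D_k=2\gamma_kn_k$ form a diagonal matrix $D\ge\Gamma$. The network starts at $t=0$ in a Gaussian state uncorrelated with the inputs.

The available couplings are bounded in operator norm:
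\be
\|A(t)\|\le\Lambda,\qquad \|C(t)\|^2\le2\Lambda.\label{resource}
\ee
The chain of Ref.~\cite{Chen} satisfies this with $\Lambda=2|g|$. The schedules $A(t)$ and $C(t)$ are otherwise arbitrary, but fixed in advance. Displacements computed from the record can be subtracted again, so linear feedback is included. We define
\be
L\equiv\ln(\Lambda/D_0),\qquad R\equiv D_0/D_1,
\ee
and assume throughout that $\Lambda\ge e^8\max(D_0,D_1)$ and $R\le e^L$. Identical modes have $R=1$.

\subsection{Response Width}

Consider the estimators $Z=\int\lambda(t)\cdot y(t)\,\D t$ with $\lambda$ of bounded support. After completion they form a Hilbert space $\mathcal Z$, whose norm $\sigma_Z$ is the standard deviation of $Z$. A force $f=\sqrt{D_0}\,\psi$ with $\psi\in L^2([0,T];\mathbb R^2)$ shifts the mean of $Z$ by $\langle KZ,\psi\rangle$, which defines a linear map $K$. The largest squared signal-to-noise ratio (SNR) is then $\langle\psi,\Pi\psi\rangle$, where $\Pi=KK^T$. Since the intrinsic noise enters exactly as the force does, $0\le\Pi\le1$.

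Averaging over the phase of a tone at detuning $\Omega$ gives the visibility
\be
\eta(\Omega)=\langle\psi_\Omega,\Pi\psi_\Omega\rangle,\qquad
\psi_\Omega=T^{-1/2}e^{-\mi\Omega t}\chi,\qquad \chi=(1,-\mi)^T/\sqrt2 .
\ee
Adding the powers measured in successive coherence times gives ${\rm SNR}^2\propto\eta^2$, which is the radiometer equation.\footnote{If the two phases have unequal visibilities $\eta_1$ and $\eta_2$, then $\eta^2$ is replaced by $(\eta_1^2+\eta_2^2)/2\le\eta$. The bound in Eq.~(\ref{sum}) is unchanged. In static or periodic networks this happens only at isolated frequencies as $T\to\infty$.} We therefore define
\be
\Delta\omega_r\equiv\limsup_{T\to\infty}\int\eta^2\,\D\Omega .\label{width}
\ee
For a static phase-preserving detector, $\eta$ is the intrinsic fraction of the output noise, and Eq.~(\ref{width}) is the definition used in Ref.~\cite{Chen}. A single-quadrature detector has half that visibility, so its width in our convention is four times smaller.

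Let $P_+=\chi\chi^\dagger$. Completeness of the tones reads $\int\D\Omega\,|\psi_\Omega\rangle\langle\psi_\Omega|=(2\pi/T)P_+$. Because $\Pi$ is real, $\tr(P_+\Pi)=\tr\Pi/2$. Using $\eta^2\le\eta$, we find
\be
\Delta\omega_r\le\pi\nu,\qquad \nu\equiv\limsup_{T\to\infty}\frac{\tr\Pi}{T}.\label{sum}
\ee
The rate $\nu$ counts the samples of intrinsic noise that the network resolves per unit time.

\subsection{Optimal Widths}

Let $W$ be the supremum of $\Delta\omega_r$ over all networks obeying Eq.~(\ref{resource}). Let $W_{\rm st}$ be the supremum over stable networks with constant $A$ and $C$. We establish three results.

\emph{General law.} For all $M\ge2$,
\be
\frac1{400}\le\frac{W}{\Lambda\min\{M/L,\,F(R)\}}\le8\pi,\qquad
F(R)=\begin{cases}R^{1/3},&R\ge1,\\ 1/\ln(e/R),&R\le1.\end{cases}\label{lawA}
\ee

\emph{Sharp coefficient.} For $R=1$ and any fixed $M\ge1$,
\be
\max\left\{\frac{\pi}{12},\ \frac\pi3(M-1),\ \frac\pi2\big(M-2\sqrt M\big)\right\}
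\le\liminf_{L\to\infty}\frac{LW}{\Lambda}\le\limsup_{L\to\infty}\frac{LW}{\Lambda}\le\frac\pi2M.\label{lawB}
\ee

\emph{Static law.} For all $M\ge2$ and $R\ge1$,
\be
\frac1{32}\le\frac{W_{\rm st}}{\Lambda e^{-L/(2M)}}\le17.\label{lawC}
\ee
In this notation, Eq.~(\ref{chain}) is of order $\Lambda e^{-L/(2M-1)}$.

\section{Quantum Limit for Modulated Networks}\label{sec:limit}

A sample of intrinsic noise is far smaller than the vacuum fluctuations. Resolving it requires squeezing beforehand and amplification afterwards, each taking a time of about $L/(2\Lambda)$. The uncertainty principle allows at most $M$ samples to be in progress at once. This section turns that picture into a proof.

\subsection{Adjoint Equations}

For each estimator, let $v(t)\in\mathbb R^{2M}$ be the solution of the adjoint equation
\be
\dot v=-A^Tv+\Gamma v+\tfrac12C^T(\mu+\lambda),\qquad \mu\equiv\lambda+Cv,\label{adj}
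\ee
that vanishes at late times. Integrating $\D(v\cdot\hat x)/\D t$ with Eq.~(\ref{eom}) gives
\be
Z=v(0)\cdot\hat x(0)+\int\left[v\cdot\big(\sqrt{2\Gamma}\,\hat u+f\big)+\mu\cdot\hat u_r+\lambda\cdot\hat u_{\rm amp}\right]\D t .
\ee
Write $v=(v_0,v_a)$ for the probe and auxiliary components. Then $KZ=\sqrt{D_0}\,v_0$, and
\be
\sigma_Z^2\ge\int\left[v\cdot Dv+\tfrac12|\mu|^2+\tfrac12|\lambda|^2\right]\D t.\label{var}
\ee
In particular, $\int|\mu+\lambda|^2\D t\le4\sigma_Z^2$. For two estimators $Z$ and $Z'$, the relations $Cv=\mu-\lambda$ and $AJ+JA^T=0$ give
\begin{align}
\frac{\D}{\D t}|v|^2&=-2v\cdot Av+2v\cdot\Gamma v+|\mu|^2-|\lambda|^2,\label{norm}\\
\frac{\D}{\D t}\,v^TJv'&=2v^TJ\Gamma v'+\mu^TJ\mu'-\lambda^TJ\lambda'.\label{symp}
\end{align}
We integrate Eq.~(\ref{symp}) from $t$ to infinity and apply the Cauchy--Schwarz inequality with Eq.~(\ref{var}). The result is an uncertainty relation valid at every time:
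\be
|v(t)^TJv'(t)|\le2\sigma_Z\sigma_{Z'}.\label{unc}
\ee

It follows that the map $Z\mapsto v(t)$ has at most $M$ singular values above $\sqrt2$. Suppose it had $M+1$, and let $E\subset\mathbb R^{2M}$ be the span of their left singular vectors. Since $\dim E+\dim JE>2M$, there is a unit vector $e$ with both $e$ and $Je$ in $E$. Each is the image of an estimator with $\sigma_Z<1/\sqrt2$. Equation~(\ref{unc}) then gives $1=|e^TJ(Je)|<1$, a contradiction.

\subsection{Limits on the Sampling Rate}

Divide time into windows of length $\tau$, and let $t$ be the center of one of them. Suppose that on a subspace of $\mathcal Z$ of codimension at most $d$,
\be
|v_0(t+s)|^2\le\phi(s)\,\sigma_Z^2\qquad\text{for }|s|\le\tau/2.
\ee
The contribution of this window to $\tr\Pi$ is the squared Hilbert--Schmidt norm of $K$ with its output restricted to the window. The orthogonal complement of the subspace contributes at most $d$, because $K$ is a contraction. On the subspace, the map $Z\mapsto v_0(t+s)$ has rank at most two, so its squared Hilbert--Schmidt norm is at most $2\phi(s)$. If the same $d$ and $\phi$ work for every window, then
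\be
\nu\le\frac1\tau\left[d+2D_0\int_{-\tau/2}^{\tau/2}\phi(s)\,\D s\right].\label{window}
\ee
We apply this in three ways, writing $\Lambda'=\Lambda+\gamma_0$.

\begin{itemize}
\item \emph{Mode number.} Remove the $M$ largest singular directions at time $t$, so that $|v(t)|^2\le2\sigma_Z^2$. Equation~(\ref{var}) bounds both $\int(2v\cdot\Gamma v+|\mu|^2)\D t$ and $\int|\lambda|^2\D t$ by $2\sigma_Z^2$. Gr\"onwall's inequality for Eq.~(\ref{norm}), forward and backward in time, then gives $\phi=4e^{2\Lambda|s|}$. The bracket in Eq.~(\ref{window}) is at most $M+8e^{\Lambda\tau-L}$. Choosing $\Lambda\tau=L-\ln L$,
\be
\nu\le\Lambda\,\frac{M+8/L}{L-\ln L}\le\frac{3M\Lambda}{L}.\label{nuM}
\ee

\item \emph{Quiet auxiliary modes, $R\ge1$.} Integrating Eq.~(\ref{norm}) to infinity shows that, at all times,
\be
|v|^2\le\int\left(2\Lambda|v|^2+|\lambda|^2\right)\D t\le\frac{2\Lambda}{D_1}\sigma_Z^2 .
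\ee
Impose $v_0(t)=0$, so that $d=2$. Integrating Eq.~(\ref{adj}) gives
\be
|v_0(t+s)|\le\left(\Lambda'|s|\sqrt{2\Lambda/D_1}+\sqrt{2\Lambda|s|}\right)\sigma_Z .
\ee
We may thus take $\phi=4\Lambda\Lambda'^2s^2/D_1+4\Lambda|s|$. The bracket becomes $2+\frac23R\Lambda\Lambda'^2\tau^3+2D_0\Lambda\tau^2$, which is below $3$ for $\Lambda\tau=R^{-1/3}$. Hence
\be
\nu\le3\Lambda R^{1/3}.\label{nuQ}
\ee

\item \emph{Noisy auxiliary modes, $R\le1$.} Again impose $v_0(t)=0$. Equation~(\ref{adj}) gives
\be
|\dot v_0|\le\Lambda'|v_0|+\Lambda|v_a|+\sqrt{\Lambda/2}\,|\mu+\lambda| .
\ee
The last two terms have $L^2$ norm at most $(\Lambda/\sqrt{D_1}+\sqrt{2\Lambda})\sigma_Z\le\Lambda\sqrt{2/D_1}\,\sigma_Z$. The Gr\"onwall and Cauchy--Schwarz inequalities give $\phi=(\Lambda/D_1)e^{2\Lambda'|s|}$, so the bracket is at most $2+2Re^{\Lambda'\tau}$. Choosing $\Lambda'\tau=\ln(e/R)$,
\be
\nu\le\frac{8\Lambda}{\ln(e/R)}.\label{nuN}
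\ee
\end{itemize}
Together with Eq.~(\ref{sum}), these three bounds prove the upper half of Eq.~(\ref{lawA}).

\subsection{Limit on the Visibility}

Resolving both probe quadratures necessarily brings in auxiliary noise, and this sharpens Eq.~(\ref{sum}). Take $R\ge1$, complexify $\mathcal Z$, and define a Hermitian operator $B$ by $\langle Z,BZ\rangle=\int_0^Tv^\dagger\mi Jv\,\D t$. At each time the integrand is a form of rank at most $2M$ and, by Eq.~(\ref{unc}), of norm at most $2$. Its trace norm therefore obeys $\|B\|_1\le4MT$.

On the probe, $\mi J=P_+-P_-$ with $P_-=1-P_+$. Consequently,
\be
\int_0^T|P_+v_0|^2\D t\le\int_0^T\left(|P_-v_0|^2+|v_a|^2\right)\D t+\langle Z,BZ\rangle .
\ee
Multiply by $D_1$, add $D_0\int_0^T|P_+v_0|^2\D t$ to both sides, and use Eq.~(\ref{var}) with $D_1\le D_0$. For $\Pi_+\equiv K^\dagger P_+K$, this gives
\be
\Pi_+\le\frac{R}{1+R}\,(1+D_1B).
\ee
Since $0\le\Pi_+\le1$, we obtain $\tr\Pi_+^2\le\frac{R}{1+R}(\frac12\tr\Pi+4MD_1T)$. Moreover, $\eta^2\le\langle\psi_\Omega,(P_+\Pi P_+)^2\psi_\Omega\rangle$, whose integral over $\Omega$ is $(2\pi/T)\tr\Pi_+^2$. Combining this with Eq.~(\ref{nuM}),
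\be
\Delta\omega_r\le\frac{\pi R}{1+R}\left[\frac{M+8/L}{L-\ln L}+8Me^{-L}\right]\Lambda.\label{sharp}
\ee
For $R=1$ this proves the upper half of Eq.~(\ref{lawB}).

\section{Broadened Response Width with Pulsed Meters}\label{sec:pulsed}

We now construct networks that reach these limits. In each one, a QND quadrature integrates the signal, and auxiliary modes acting as meters take turns sampling it.

To keep the formulas exact, we add a weak degenerate pump that contributes $+\gamma Y$ to $\dot Y$ and $-\gamma X$ to $\dot X$ for each mode, with $\gamma$ its damping rate. This cancels the intrinsic damping of every $Y$ quadrature and leaves its noise unchanged. All other operations run at the rate
\be
\G\equiv\Lambda-\max(D_0,D_1)\ge(1-e^{-8})\Lambda .
\ee
The $Y$ quadratures will obey a closed set of equations. The back-action enters only the $X$ quadratures, which are not used. We write $\xi$ for the force plus intrinsic noise that drives the probe, so that $\dot Y_0=\xi$.

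\subsection{The Meter Cycle}

A meter with quadratures $(X,Y)$ samples a source quadrature $Y_s$ by repeating four stages.
\begin{enumerate}
\item \emph{Squeeze.} Set $\dot Y=-\G Y$ for a time $r/\G$.
\item \emph{Sample.} Apply $H=-\G XY_s$, so that $\dot Y=\G Y_s$, for a time $\tau_c$. This is one link of the chain in Ref.~\cite{Chen}, with $|g|=|G|=\G/2$.
\item \emph{Amplify.} Set $\dot Y=\G Y$ for a time $r/\G$.
\item \emph{Read.} Couple the meter to its own line with $\gamma_r=\G$ for a time $1/\G$.
\end{enumerate}
With $m$ meters staggered by $\tau\ge\tau_c$, one sample is taken every $\tau$. The cycles fit if
\be
m\tau\ge\tau_c+(2r+1)/\G,\label{cycle}
\ee
and any spare time can be used to increase $r$. At each instant the couplings form blocks of norm at most $\G$ on disjoint sets of modes, so Eq.~(\ref{resource}) holds.

Let $Y^-$ and $Y^+$ be the values of $Y$ at the start and end of a read stage, and set $q=e^{-1}$. From the $Y$ component of the record, form
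\be
\bar Y=-\frac{\sqrt{2\G}}{1-q^2}\int_0^{1/\G}e^{-\G s}y(s)\,\D s .
\ee
Solving Eq.~(\ref{eom}) over this stage gives
\begin{align}
\epsilon_-\equiv\bar Y-Y^-&=-\frac{q\bar u+\bar u'}{\sqrt{1-q^2}}+\int_0^{1/\G}\frac{\sinh(1-\G s)}{\sinh1}\,\xi_m\,\D s,\\
\epsilon_+\equiv Y^+-q\bar Y&=\frac{\bar u+q\bar u'}{\sqrt{1-q^2}}+\int_0^{1/\G}\frac{\sinh\G s}{\sinh1}\,\xi_m\,\D s .
\end{align}
Here $\xi_m$ is the intrinsic noise of the meter. The independent variables $\bar u$ and $\bar u'$ have variance $1/2$; they are the normalized projections of $\hat u_r$ on $e^{\G s}$ and of $\hat u_{\rm amp}$ on $e^{-\G s}$.

Two consecutive readings of the same meter then yield the sample
\be
z_j\equiv e^{-r}\left(\bar Y_{\rm new}-q\bar Y_{\rm old}\right)=\G\int_{j\tau}^{j\tau+\tau_c}Y_s\,\D t+\delta_j .
\ee
The error $\delta_j$ is a stationary sequence, independent of the source. One part of it is $e^{-r}(\epsilon_-^{\rm new}+\epsilon_+^{\rm old})$. The two hyperbolic weights above sum to at most one, so the spectrum of this part is at most $e^{-2r}[(1+q)/(1-q)+D_1/\G]<3e^{-2r}$. Stages 1 and 3 each add a variance of at most $D_1/(2\G)$, and stage 2 adds $D_1\tau_c$. The spectrum of $\delta_j$ is thus bounded by
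\be
\sigma_e^2=3e^{-2r}+D_1(\tau_c+1/\G).\label{sigma}
\ee

In each design below, a finite difference $\tilde z_j$ of the samples is stationary and contains the probe drive as $\int w(t-j\tau)\xi(t)\,\D t$. Let $\hat w$ be the Fourier transform of the window $w$, and let $S=\sum_l\langle\tilde z_l\tilde z_0\rangle e^{\mi l\Omega\tau}$ be the total noise spectrum. The tone has amplitude $\sqrt{D_0/T}\,|\hat w|$ in each of $T/\tau$ samples. A matched filter therefore gives, as $T\to\infty$,
\be
2\eta(\Omega)\ge\frac{D_0|\hat w(\Omega)|^2}{\tau S(\Omega)}.\label{vis}
\ee
By Fatou's lemma, pointwise lower bounds on $\eta$ may be integrated in Eq.~(\ref{width}). We use the notation $\beta=\Omega\tau/2$ and $\sinc\beta=\sin\beta/\beta$.

\subsection{One Probe and $N$ Meters}\label{sec:simple}

Take $Y_s=Y_0$, $m=N$, and $\tilde z_j=(z_j-z_{j-1})/(\G\tau_c)$. The window is a trapezoid of unit height. With $\theta=\tau_c/\tau$, it has $|\hat w|=\tau|\sinc\beta\,\sinc\theta\beta|$. Its squared norm is $\tau-\tau_c/3$, and its overlap with each neighbor is $\tau_c/6$. Hence
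\be
S\le D_0\left(\tau-\tfrac23\tau_c\sin^2\beta\right)+\frac{4\sigma_e^2\sin^2\beta}{(\G\tau_c)^2}.\label{Strap}
\ee

For $R\ge1$ and $N\le(L+5)/4$, choose $2r=L$, $\G\tau_c=4$, and $\G\tau=(L+5)/N$. Then $\sigma_e^2\le8D_0/\G$, and Eq.~(\ref{Strap}) gives $S\le D_0\tau$. It follows that $2\eta\ge\sinc^2\beta\,\sinc^2\theta\beta$. We now use $\sinc^4\theta\beta\ge1-\frac23\theta^2\beta^2$, together with $\int\sinc^4\beta\,\D\beta=2\pi/3$ and $\int\beta^2\sinc^4\beta\,\D\beta=\pi/2$, to obtain
\be
\Delta\omega_r\ge\frac\pi3\,\frac{N\G}{L+5}\left[1-\frac{8N^2}{(L+5)^2}\right].\label{simple}
\ee
This replaces Eq.~(\ref{chain}), and it proves the entry $\frac\pi3(M-1)$ in Eq.~(\ref{lawB}).

\subsection{Arbitrary Mode Number and Auxiliary Noise}

To cover the whole range of Eq.~(\ref{lawA}), keep $m=N$ and choose
\be
\G\tau=\frac{7}{\min\{M/L,F(R)\}},\qquad \tau_c=\frac\tau3,\qquad e^{-2r}=\frac{D_1}{\Lambda}.
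\ee
Equation~(\ref{cycle}) holds because $2r\le2L$ and $N-\frac13\ge M/3$.

When $R<1$, the probe must be lifted above the meter noise. We amplify $Y_0$ by $e^{r_0}$ just before each sample, and undo the gain just after it. Set $e^{-2r_0}=\min(1,R)$, so that this step is absent for $R\ge1$. The two ramps together last $2r_0/\G\le\tau/7$.

If $a(t)\ge1$ is the accumulated gain, then $Y_0/a$ integrates $\xi/a$. The window of $\tilde z_j=e^{-r_0}(z_j-z_{j-1})/(\G\tau_c)$ is therefore the trapezoid divided by $a(t)$. It is nonnegative, has support of length $4\tau/3$, and equals one on a central interval longer than $\tau/2$. For $|\Omega|\le1/\tau$, this implies $|\hat w|\ge\frac\tau2\sinc\frac14>0.49\tau$.

The translates of $w$ sum to at most one, so the probe contributes at most $D_0\tau$ to $S$. With $R_+=\max(1,R)$, Eq.~(\ref{sigma}) gives
\be
\frac{S}{D_0\tau}\le1+\left[\frac{144}{R_+(\G\tau)^3}+\frac{12}{R_+(\G\tau)^2}\right]\sin^2\beta .
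\ee
The bracket is below one, since $\G\tau\ge7R_+^{-1/3}$. On the band $|\Omega|\le1/\tau$ we then have $S\le\frac54D_0\tau$ and $\eta\ge0.095$. Thus $\Delta\omega_r\ge0.018/\tau$, which proves the lower half of Eq.~(\ref{lawA}).

\subsection{Reaching the Sharp Coefficient}

The remaining loss in Eq.~(\ref{simple}) comes from aliasing. It can be removed by placing a short static chain before the meters, as in a cascaded integrator--comb filter~\cite{Hogenauer}. Take $R=1$. Let $k$ modes, including the probe, obey $\dot Y_i=\G Y_{i-1}$ for $1\le i<k$, and let $m=M-k\ge2$ meters sample $Y_{k-1}$. The chain and the active meter form a single block of norm $\G$.

Choose $\tau_c=\tau$, $2r=L$, and $\G\tau=(L+1)/(m-1)$. Let $\tilde z_j$ be the $k$-th difference of $z_j$, divided by $(\G\tau)^k$. Then $|\hat w|=\tau|\sinc\beta|^{k+1}$. The noise of chain mode $i$, referred to the probe, carries a factor $(\Omega/\G)^{2i}$. Summing over the aliases $\beta_l=\beta+\pi l$ gives
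\be
\frac{S}{D_0\tau}\le\sum_l\sinc^{2k+2}\beta_l\sum_{i=0}^{k-1}\left(\frac{2\beta_l}{\G\tau}\right)^{2i}+\left(\frac{2}{\G\tau}\right)^{2k}\frac{\sigma_e^2}{D_0\tau}.
\ee
As $L\to\infty$ at fixed $M$, we have $\G\tau\to\infty$ and $\sigma_e^2/(D_0\tau)\to1$, so only the terms with $i=0$ survive. Equation~(\ref{vis}) becomes
\be
2\eta\ge\frac{1}{1+\Sigma(\beta)},\qquad \Sigma(\beta)\equiv\sum_{l\ne0}\left(\frac{\beta}{\beta_l}\right)^{2k+2}.
\ee
For $|\beta|\le\pi/2$, the numbers $2|\beta_l|/\pi$ with $l\ne0$, in increasing order, are at least $1,2,3,\dots$. Therefore $\Sigma\le\zeta(2k+2)(2|\beta|/\pi)^{2k+2}$, with $\zeta$ the Riemann function. Integrating $(1+\Sigma)^{-2}\ge1-2\Sigma$ over this interval,
\be
\liminf_{L\to\infty}\tau\Delta\omega_r\ge\frac\pi2\left[1-\frac{2\zeta(2k+2)}{2k+3}\right]\ge\frac\pi2\,\frac{k}{k+1}.
\ee
Since $L/(\Lambda\tau)\to M-k-1$, the choice $k+1=\lceil\sqrt M\,\rceil$ proves the entry $\frac\pi2(M-2\sqrt M)$ in Eq.~(\ref{lawB}) for $M\ge5$. For smaller $M$ that entry is not positive.

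\subsection{A Single Mode}

The probe can also be its own meter, with stage 2 replaced by a wait of length $\tau_c$. This is the in-cavity sequence of Ref.~\cite{Shi}, run at a finite squeezing rate and with linear readout. The window of $z_j$ equals one during the wait, and its tails have total area at most $2/\G$. The spectrum $S$ is bounded by Eq.~(\ref{sigma}) with $D_1$ replaced by $D_0$.

Choose $2r=L$, $\G\tau_c=L+1$, and $\tau=2\tau_c$. As $L\to\infty$, Eq.~(\ref{vis}) gives $2\eta\ge\frac12\sinc^2(\Omega\tau_c/2)$, and hence $\Delta\omega_r\ge\pi/(12\tau_c)$. This completes the proof of Eq.~(\ref{lawB}).

\section{Response Width of Static Networks}\label{sec:static}

This section proves Eq.~(\ref{lawC}). It shows that Eq.~(\ref{chain}) can be improved without modulation, but only by one step in the exponent. No damping compensation is used here, and $\eta$ is evaluated in the steady state.

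\subsection{Folded Chain}

Add a shear to the last site of the chain:
\be
H=-\Lambda\sum_{i=1}^NX_iY_{i-1}+\frac\Lambda2Y_N^2 .
\ee
The new term is a degenerate pump with matched detuning, whose QND property is known for a single oscillator~\cite{Szorkovszky}. The drift matrix is now a signed shift of norm $\Lambda$ along $Y_0\to\dots\to Y_N\to X_N\to\dots\to X_0$. It is nilpotent, and the damped network is stable.

Let $\kappa=\frac12e^{-L/(2M)}$. Attach a line to mode $N$ with $\gamma_r=\kappa^2\Lambda$, and record its $X$ quadrature. For $|\Omega|\le\kappa\Lambda/2$, every inverse susceptibility, such as $\gamma_1+\gamma_r-\mi\Omega$, has modulus at most $\kappa\Lambda$. Noise entering $i$ steps along the path is thus reduced by at least $\kappa^{2i}$ when referred to $\xi$. The total referred noise obeys
\be
\mathcal N\le D_0\sum_{i=0}^{M}\kappa^{2i}+\gamma_r\kappa^{2N}+\frac{(\kappa\Lambda)^2}{2\gamma_r}\kappa^{2M}
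\le\frac43D_0+\frac32\Lambda\kappa^{2M}<2D_0 .
\ee
The three terms are the intrinsic noise, the line noise driving $Y_N$, and the reflected and amplifier noise. Therefore $\eta\ge D_0/(2\mathcal N)>1/4$ on a band of width $\kappa\Lambda$, which proves the lower half of Eq.~(\ref{lawC}).

\subsection{Upper Bound}

In the steady state it suffices to take $\lambda$, $\mu$, and $v$ proportional to $e^{-\mi\Omega t}$. Then $\eta\le\sup D_0|v|^2/\sigma^2$, where $\sigma^2=v^\dagger Dv+(|\mu|^2+|\lambda|^2)/2$. Equation~(\ref{adj}) reads
\be
\mathsf Hv=J\left[\Gamma v+\tfrac12C^T(\mu+\lambda)\right],\qquad \mathsf H\equiv J(A^T-\mi\Omega),
\ee
and $\mathsf H$ is Hermitian. The Cauchy--Schwarz inequality and $Cv=\mu-\lambda$ give
\be
|\mathsf Hv|^2\le3\Lambda\sigma^2,\qquad |v^\dagger\mathsf Hv|\le\sigma^2.\label{two}
\ee

Order the eigenvalues of $\mathsf H$ so that $|b_1|\le|b_2|\le\cdots$, and let $c_i$ be the corresponding components of $v$. The first inequality gives $\sum_{i\ge2}|b_i||c_i|^2\le3\Lambda\sigma^2/|b_2|$. The second then gives $|b_1||c_1|^2\le\sigma^2+3\Lambda\sigma^2/|b_2|$. Adding these,
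\be
|b_1|\,|v|^2\le\left(1+\frac{6\Lambda}{|b_2|}\right)\sigma^2 .
\ee
For $|\Omega|\le2\Lambda$, every $|b_i|$ is at most $3\Lambda$, so
\be
\eta\le\frac{9\Lambda D_0}{|b_1b_2|}\le\frac{\Omega_*^{2M}}{|\det\mathsf H|},\qquad \Omega_*\equiv3\Lambda e^{-L/(2M)} .
\ee

Up to sign, $\det\mathsf H$ is a monic polynomial in $\Omega$ of degree $2M$. P\'olya's theorem~\cite{Polya} states that a nonconstant monic polynomial has modulus at most $2$ on a subset of the real line of measure at most $4$. After rescaling, the part of this band where $\eta>s$ has measure at most $4\Omega_*s^{-1/(2M)}$. The band therefore contributes at most
\be
\int_0^18\,\Omega_*\,s^{1-1/(2M)}\,\D s\le16\Lambda e^{-L/(2M)}
\ee
to the width. For $|\Omega|>2\Lambda$, Eq.~(\ref{two}) gives $\eta\le3\Lambda D_0/(|\Omega|-\Lambda)^2$, which contributes at most $6\Lambda e^{-2L}$. This proves the upper half of Eq.~(\ref{lawC}).

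\section{Physics Reach and Realization}\label{sec:reach}

\subsection{Physics Reach}

At fixed total search time, ${\rm SNR}^2$ is proportional to $\Delta\omega_r$ and to the fourth power of the signal amplitude, provided the searched range is wider than $\Delta\omega_r$~\cite{Chen}. A single static mode has $\Delta\omega_r\sim D_0$. At the operating point of Ref.~\cite{Chen}, where $\Lambda$ is of the order of the resonant frequency, $\Lambda/D_0\sim Q_{\rm int}/n_{\rm occ}$, with $Q_{\rm int}$ the probe quality factor. For $R=1$ and $M\lesssim L$, the scan-rate enhancement therefore changes as
\be
\left(\frac{Q_{\rm int}}{n_{\rm occ}}\right)^{2N/(2N+1)}\ \longrightarrow\ \frac{(N+1)\,Q_{\rm int}/n_{\rm occ}}{\ln(Q_{\rm int}/n_{\rm occ})}.
\ee

Table~\ref{tab} evaluates the formulas for the SRF example of Ref.~\cite{Chen}. Equation~(\ref{chain}) is an order-of-magnitude estimate, which we take at face value, without the single-quadrature factor of $1/4$. With one auxiliary mode, the scan rate is about $100$ times larger. This lowers the detectable axion coupling, kinetic mixing, or strain by a factor of about $3$. For the other example of Ref.~\cite{Chen}, with $g/\gamma=10^6$ and $n_{\rm occ}=10$, the scan-rate gain at $N=1$ is about $3.6$.

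\begin{table}[h]
\begin{tabular}{|c||c|c|c|}\hline
$N$ & Static chain, Eq.~(\ref{chain}) & Pulsed meters, Eq.~(\ref{simple}) & Upper limit, Eq.~(\ref{sharp})\\\hline\hline
1 & $3.7\times10^{-4}$ & $0.037$ & $0.19$\\\hline
2 & $8.7\times10^{-3}$ & $0.072$ & $0.26$\\\hline
3 & $3.4\times10^{-2}$ & $0.10$ & $0.34$\\\hline
\end{tabular}
\caption{Rounded values of $\Delta\omega_r/\Lambda$ for identical modes with $g/\gamma=10^{12}$ and $n_{\rm occ}=100$, so that $\Lambda=2g$ and $L\approx23$.}\label{tab}
\end{table}

Two further gains appear when the modes are unequal. For quiet auxiliary modes and $M\gtrsim LR^{1/3}$, the width is of order $\Lambda R^{1/3}$, whereas every static network stays below $17\Lambda$. For noisy auxiliary modes, the dominance condition of Ref.~\cite{Chen} limits the chain to about $\Lambda\sqrt R$. Pulsed amplification of the probe replaces this limit by $\Lambda/\ln(e/R)$. The latter case is relevant to an SRF probe read out by ordinary superconducting circuits.

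\subsection{Potential Challenges}

The sampling interaction has been demonstrated with static pumps~\cite{Jiang}. The meter cycle additionally needs a degenerate pump, whose Hamiltonian coefficient $\G/2$ equals that of a chain link, and a switchable readout coupling. Several difficulties remain.
\begin{itemize}
\item The design of Sec.~\ref{sec:simple} squeezes each meter by $e^{2r}=\Lambda/D_0$. This is $100$\,dB for Table~\ref{tab}, far beyond present devices. Large fluctuations are unavoidable in any design, including the static chain, because the waveform Cram\'er--Rao bound~\cite{TWC} requires a probe variance of at least order $\Delta\omega_r/D_0$. Equations~(\ref{sigma}) and (\ref{Strap}) remain valid at smaller $r$.
\item Back-action accumulates in $X_0$, and $Y_0$ performs a random walk. Neither affects the linear analysis, but a real device would need feedback or occasional resets. We have not minimized the stored energy.
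\item Pump phase errors, junction nonlinearities, and counter-rotating terms can mix the large quadrature into the small one. They lie outside Eq.~(\ref{eom}), as they lie outside the derivation of Eq.~(\ref{chain}). The widths reported here are limits of that ideal model.
\item For $R<1$, and for $M=1$, the probe itself must be strongly pumped. Ref.~\cite{Shi} discusses parametric elements that tolerate a magnetic field.
\item Sampling maps several signal frequencies to the same output frequency. A candidate can be identified by repeating the measurement with a different $\tau$ and carrier frequency.
\end{itemize}

\section{Discussion and Conclusions}\label{sec:conclusion}

We have determined, up to a universal factor, the largest response width of a linear network with a given mode number, coupling rate, and intrinsic noise. For identical modes it is of order $\Lambda\min\{M/L,1\}$. Each mode can deliver one resolved sample per time $L/\Lambda$, and pulsed meters achieve this rate. Static networks lose a power of $D_0/\Lambda$ at any fixed $M$, even in the optimal folded form. The improvement over Eq.~(\ref{chain}) is largest for few modes or for unequal noise. For identical modes with $M\gtrsim L$, our upper bound shows that the long chain of Ref.~\cite{Chen} is already optimal up to a constant.

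The constants in Eqs.~(\ref{lawA}) and (\ref{lawC}) are not sharp. The coefficient $\pi/2$ is established only for $1\ll M\ll L$, and for one auxiliary mode Eq.~(\ref{lawB}) leaves a factor of three. The upper bounds assume linear dynamics, vacuum inputs on the readout lines, phase-preserving amplifiers, and a pump schedule fixed in advance. They do not cover photon counting, which can surpass linear readout at low temperature~\cite{ShiZhuang}, or non-Gaussian control~\cite{Bond}. Whether a nonlinear element lets one mode carry several samples at once, and so removes the logarithm, remains open.

\end{document}
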